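\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\quad}

\title{A short proof of Taubes' regularity theorem for\\
pseudo-holomorphic subvarieties of $S^1\times B^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard self-dual harmonic 2--form on $S^1\times B^3$ vanishes on the core
circle and defines an almost complex structure on the complement. Taubes proved
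that a finite energy pseudo-holomorphic subvariety has finite area, has tangent
cones that are well defined up to rotation, and is a disjoint union of real
analytic half disks near all but finitely many points of the circle. We give a
short proof of this theorem. The exceptional points are counted by a
length--area inequality. The sheets at the other points are separated by a degree
count and one integration by parts. Each sheet is analytic because it is
described by a single elliptic equation on a domain in $\R^7$.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{T1}, which describes a
pseudo-holomorphic curve near a circle on which the symplectic form vanishes. Let
$X=S^1\times B^3$ with its flat metric, where $S^1=\R/\mathbb Z$ has coordinate
$t$ and the open unit ball $B^3$ has cylindrical coordinates $(\rho,\phi,z)$. Put
\begin{equation}
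f=\tfrac12\rho^2-z^2,\qquad h=z\rho^2,\qquad g=(\rho^2+4z^2)^{1/2},\qquad
\ell=(\rho^2+z^2)^{1/2},
\end{equation}
and
\begin{equation}
\omega=dt\wedge df+d\phi\wedge dh .
\end{equation}
The form $\omega$ is smooth, exact and self-dual. Its zero set is the circle
$Z=S^1\times\{0\}$, and $\ell$ is the distance to $Z$. On $X-Z$ the rule
$\omega(\cdot,\cdot)=g\langle J\cdot,\cdot\rangle$ defines an orthogonal almost
complex structure $J$, which does not extend over $Z$. (The structure displayed
in \cite{T1} is $-J$. It has the same subvarieties.)

\begin{definition}
A \emph{subvariety} is the image $C$ of a proper $J$--holomorphic map
$C_0\to X-Z$ from a Riemann surface, possibly disconnected, which is an embedding
off a countable set. It has \emph{finite energy} if $\int_C\omega<\infty$.
\end{definition}

The definition imposes no boundary condition at $Z$ and no bound on the topology
of $C_0$. In particular, double points and branch points could a priori
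accumulate everywhere on $Z$.

\subsection{Examples}

\begin{example}\label{ex:hor}
For each constant $c$, the cylinder $\{z=0,\ \phi=c\}$ is a finite energy
subvariety with boundary $Z$.
\end{example}

\begin{example}\label{ex:ax}
So are the two \emph{axial cylinders} $\{\rho=0,\ \pm z>0\}$.
\end{example}

\begin{example}\label{ex:fib}
So is each component of $\{t=c,\ f=c'\}-Z$. For $c'=0$ these are two cones, each
touching $Z$ at one point. For $c'\ne0$ they stay away from $Z$.
\end{example}

\subsection{The main theorem}

A \emph{tangent cone} to $C$ at a point is a limit, as currents in $\R^4$, of
dilates of $C$ about that point by factors tending to infinity. A \emph{rotation}
is a map $\phi\mapsto\phi+\text{constant}$. The open ball of radius $s$ about
$\tau\in Z$ is written $B_s(\tau)$.

\begin{theorem}[Taubes {\cite[Theorem 1.8]{T1}}]\label{main}
Let $C$ be a finite energy subvariety.
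\begin{enumerate}
\item[\rm(1)] $C$ has finite area.
\item[\rm(2)] At each point of the closure of $C$, every sequence of dilates by
factors tending to infinity has a subsequence converging to a tangent cone. The
tangent cone is unique at points of $C$. At points of $Z$ it is a finite sum of
pseudo-holomorphic cones, unique up to rotations of the summands.
\item[\rm(3)] There are a finite set $Z_s\subset Z$ and an integer $N\ge0$ such
that, for $\tau\in Z-Z_s$ and all small $\e$, the set $C\cap B_\e(\tau)$ is a
disjoint union of $N$ embedded surfaces. The closure of each is a real
analytically embedded half disk which meets $Z$ exactly in its straight edge.
This closure is the part in $\overline{B_\e(\tau)}$ of one of the following:
\begin{itemize}
\item a half plane $\{\rho=0,\ \pm z\ge0\}$;
\item the graph over $\{(t-\tau)^2+\rho^2\le\e^2,\ \rho\ge0\}$ of real analytic
functions
\begin{equation}\label{expansion}
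\phi(t,\rho)=\phi_0(t)+O(\rho^2),\qquad
z(t,\rho)=\tfrac14\phi_0'(t)\rho^2+O(\rho^4).
\end{equation}
\end{itemize}
\end{enumerate}
\end{theorem}

The summands in (2) are rotated separately. This is the meaning of uniqueness up
to rotation in \cite{T1}; see Proposition 4.1 there and the remark after it. The
integer $N$ is called positive in \cite{T1}, but Example \ref{ex:fib} shows that
$N=0$ must be allowed.

The paper is arranged as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[] Section 2: three applications of Stokes' theorem, and assertion (1).
\item[] Section 3: tangent cones, and assertion (2).
\item[] Section 4: the definition and finiteness of $Z_s$.
\item[] Section 5: $C$ as a multivalued graph near a point of $Z-Z_s$.
\item[] Section 6: the sheets of this graph neither branch nor meet.
\item[] Section 7: analyticity of a sheet, and assertion (3).
\end{itemize}

The letter $\z$ stands for a positive constant that may depend on $C$ and may
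change from line to line. Forms on $X$ are pulled back to $C_0$ without change of
notation. There, norms, the Hodge star and the area form $dA$ are those of the
induced metric. When a point $\tau\in Z$ is under discussion we take $\tau=0$ and
write $r$ for the distance to it.

\subsection{Relation to earlier work}

Finite energy subvarieties are of interest because a non-zero Seiberg--Witten
invariant forces them to exist \cite{T2}. Later work such as \cite{T3,Ge} treats
curves asymptotic to closed Reeb orbits in $S^1\times S^2$, which is a different
finiteness condition. We know of no proof of Theorem \ref{main} other than the
original one.

Much of the framework below comes from \cite{T1}: the coordinates, the
monotonicity formula, the list of cones, the bound on $\int d\phi\wedge dh$, and
the plan of showing that each point of $Z_s$ uses up a definite part of that
bound. So do the system \eqref{system}, the study of differences of sheets, and
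the use of a barrier followed by a passage to higher dimensions. All that we need
of this is proved here; no result of \cite{T1} is assumed.

The largest saving is in Section 6, which replaces the appendix of \cite{T1}. The
argument there uses H\"older continuity up to $Z$, an induction on the number of
sheets, an analysis of nodal graphs, a second blow-up and a Carleman estimate.
None of these appears here. Next, Section 4 replaces Sections 6 and 9 and the
second half of Section 7 of \cite{T1} by the classical length--area method of
Gr\"otzsch and Ahlfors. Finally, no compactness theorem for pseudo-holomorphic
curves is needed, because the limits that occur are tangent to a foliation. Their
uniqueness follows from the familiar connectedness of the set of tangent cones.

Three further ideas are borrowed. Lemma \ref{ends} is a boundary version of the
$\log\log$ estimate for mappings of finite distortion \cite{VM,OZ}. Controlling a
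degree by the negative part of a Jacobian is a device found in
\cite[Section 4]{KO}. The substitution that leads to $\R^7$ is, for the
linearized equation, Weinstein's correspondence principle \cite{W}.

\subsection{Standard facts}

We use the following results. All of them are interior statements.

\begin{itemize}
\item[(F1)] \emph{Local structure} \cite{MW,MS,Si}. The critical points and the
non-injective points of $C_0\to X-Z$ form a closed discrete set. A component of
$C_0$ either maps onto a given connected, properly embedded $J$--holomorphic
surface or meets it in a closed discrete set. A subvariety through a point $x$
has area at least $s^2/\z$ in the ball of radius $s\le1/\z$ about $x$. Here $\z$
is independent of the subvariety and is locally uniform in $x\notin Z$.
\item[(F2)] \emph{Federer--Fleming compactness} \cite[Theorem 27.3]{S}. A
sequence of integer rectifiable cycles of locally bounded mass in an open subset
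of $\R^4$ has a subsequence converging weakly to an integer rectifiable cycle.
\item[(F3)] \emph{The similarity principle.} Let $\Delta\not\equiv0$ be a
continuous complex function of class $W^{1,2}_{\rm loc}$ on a disk. Suppose that
$|\nabla\Delta|^2\le\z\det\nabla\Delta+\Sigma|\Delta|^2$ almost everywhere, with
$\Sigma\in L^{1+\e}_{\rm loc}$ for some $\e>0$. Then the zeros of $\Delta$ are
isolated and have positive local degree. This is classical
\cite[Chapter III]{V}; the wording is that of the planar case of the main theorem
of \cite{KO}.
\item[(F4)] \emph{Scalar elliptic equations.} We use the maximum principle and
the interior H\"older, Schauder and $L^p$ estimates \cite{GT}, and the fact that
a $C^{2,\alpha}$ solution of a real analytic elliptic equation is real analytic
\cite[Chapter 6]{Mo}. The last fact also holds for systems, so the map
$C_0\to X-Z$ is real analytic.
\end{itemize}

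The coframe $dt,\ df/g,\ \rho\,d\phi,\ dh/(g\rho)$ is orthonormal. Hence on $C_0$
\begin{equation}\label{CR}
\omega=g\,dA,\qquad df=g\,{*dt},\qquad dh=g\rho^2\,{*d\phi}.
\end{equation}
Thus $dt\wedge df$ and $d\phi\wedge dh$ are both non-negative on $C_0$. Since
$\omega$ is exact, $C_0$ has no compact component.

\begin{lemma}\label{cover}
On each component of $C_0$ the map $\pi=(t,f)$ is constant or open. If $\pi$ maps
a non-empty open subset of $C_0$ properly into a connected open set $\Omega$,
then it is there a finite, orientation preserving branched covering of $\Omega$,
branched exactly at its critical points.
\end{lemma}

\begin{proof}
Take a point of a component on which $\pi$ is not constant, and let $g_0$ be the
value of $g$ there. By \eqref{CR}, the first non-constant term in the Taylor
series of $t+if/g_0$ is holomorphic. So in a suitable holomorphic coordinate $v$,
\begin{equation}\label{local}
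t+if/g_0=\text{constant}+v^k+O(|v|^{k+1}),\qquad k\ge1 .
\end{equation}
Up to the constant, this is the $k$th power of a $C^1$ coordinate. In the proper
case, a component on which $\pi$ is constant would be compact, so \eqref{local}
holds at every point.
\end{proof}

\section{Energy, area and flux}

Fix a finite energy subvariety $C$. The energy hypothesis is used through the
first of the following two propositions.

\begin{proposition}\label{area}
$C$ has finite area. There is $\z$ such that, for all $\tau\in Z$ and
$0<\e\le s\le1/8$,
\begin{gather}
\operatorname{area}\bigl(C\cap B_s(\tau)\cap\{\ell<\e\}\bigr)\le\z s\e,
\label{areabound}\\
\int_{C\cap B_{1/4}(\tau)}r^{-3}(1-|dr|^2)\,\omega\le\z .\label{defect}
\end{gather}
\end{proposition}

\begin{proposition}\label{flux}
If $C$ contains no axial cylinder, then there are $\ell_0>0$ and $\z$ such that,
for every Borel function $F\ge0$ on $\R$,
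\[
\int_{C\cap\{\ell<\ell_0\}}F(h)\,d\phi\wedge dh\le\z\int_\R F .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{area}]
Let $\chi$ be Lipschitz with compact support in $X$. Let $\theta$ be a primitive
of $\omega$ near this support with $|\theta|\le\z g$. Cutting off at distance
$\e$ from $Z$ and applying Stokes' theorem shows that
\begin{equation}\label{stokes}
\int_C\chi\,\omega=-\int_Cd\chi\wedge\theta
\qquad\text{provided that}\qquad
\lim_{\e\to0}\frac1\e\int_{C\cap\{\ell<\e\}}\frac{|\chi\theta|}g\,\omega=0 .
\end{equation}

First take $\theta=-f\,dt-h\,d\phi$. Its norm in $X$ is
$(\rho^4/4+z^4)^{1/2}\le g\ell/2$, so the proviso follows from finite energy. Let
$\mathcal E(s)$ be the integral of $\omega$ over $C\cap\{\ell<s\}$. For $s<s'<1$
and $\chi=(\max(\ell,s)^{-2}-s'^{-2})_+$, formula \eqref{stokes} gives
\[
\frac{\mathcal E(s)}{s^2}-\frac{\mathcal E(s')}{s'^2}
+\int_{C\cap\{s\le\ell<s'\}}\frac\omega{\ell^2}
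\le\int_{C\cap\{s\le\ell<s'\}}\frac\omega{\ell^2}.
\]
Hence $\mathcal E(s)\le\z s^2$, and the proviso now holds for every $\theta$ with
$|\theta|\le\z g$.

Next let $R=r\p_r$. As $\omega$ is homogeneous of degree 3, the form
$\theta=\frac13\iota_R\omega$ is a primitive. Its restriction to $C$ is
$\frac13gr\,{*dr}$. For $s<s'\le1/4$ and $\chi=(\max(r,s)^{-3}-s'^{-3})_+$,
formula \eqref{stokes} becomes
\[
\frac1{s'^3}\int_{C\cap B_{s'}}\omega-\frac1{s^3}\int_{C\cap B_s}\omega
=\int_{C\cap\{s\le r<s'\}}r^{-3}(1-|dr|^2)\,\omega .
\]
This proves \eqref{defect}, and also that $C\cap B_s$ has energy at most
$\z s^3$. The set $B_s\cap\{\ell<\e\}$ is covered by $\z s/\e$ balls of radius
$2\e$ centered on $Z$, so it carries energy at most $\z s\e^2$. Since $g\ge\ell$,
the area of $C$ in $B_s\cap\{\e/2\le\ell<\e\}$ is at most $\z s\e$. Summing
dyadically gives \eqref{areabound}. So the area is finite near $Z$. It is finite
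elsewhere because $g$ is bounded below there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
By (F1), $C$ meets $\{\rho=0\}$ in a closed discrete subset of $X-Z$. Choose
$0<\ell_0<\ell_1<1$ so that $\rho>0$ on the compact set
$C\cap\{\ell_0\le\ell\le\ell_1\}$. Let $\chi\ge0$ be a smooth function of $\ell$
which is 1 for $\ell\le\ell_0$ and 0 for $\ell\ge\ell_1$. Suppose that $F$ is
continuous with compact support in $\R-\{0\}$, and put $G(h)=\int_0^hF$. The form
$\chi G(h)\,d\phi$ has compact support in $\{\rho>0\}$, so
\[
\int_C\chi F(h)\,d\phi\wedge dh=\int_CG(h)\,d\chi\wedge d\phi
\le\int_\R F\cdot\int_C|d\chi\wedge d\phi| .
\]
The general case follows, since $dh=0$ almost everywhere on $C\cap\{h=0\}$.
\end{proof}

\section{Tangent cones}

At a point of $C$, each of the finitely many branches has a leading Taylor term
which is a vector times $v^k$, as in \eqref{local}. So the dilates converge to a
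sum of complex lines. It remains to prove assertion (2) at a point $\tau\in Z$.

Identify $B_{1/4}(\tau)$ with a ball about $0\in\R^4$, and write $Z$ also for the
$t$--axis in $\R^4$. Dilations preserve $J$, so the vector fields $R=r\p_r$ and
$JR$ commute. They span a foliation $\mathcal F$ of $\R^4-Z$ by
pseudo-holomorphic cones. Let $C_s$ be the dilate of $C\cap B_{1/4}(\tau)$ by the
factor $1/s$.

\begin{proposition}\label{cones}
Every sequence $s\to0$ has a subsequence along which $C_s$ converges to a finite
sum of closed leaves of $\mathcal F$, repetitions allowed. Off $Z$, the union of
these leaves is the set of limits of points of $C_s$. Any two such sums differ
only by rotations of their summands.
\end{proposition}

The proof needs a description of the leaves, which is established at the end of
the section.

\begin{lemma}\label{leaves}
The function $K=h/r^3$ is constant on each leaf, and each leaf meets the 2--sphere
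$\{t=0,\ r=1\}$. The leaves with $K=0$ are the half planes $\{z=0,\ \phi=c\}$ and
$\{\rho=0,\ \pm z>0\}$. The leaves with a given value $K\ne0$ are rotations of one
another, and they are closed in $\R^4-Z$ for only countably many values. A closed
leaf with $K\ne0$ is the cone on a loop along which $\phi$ is strictly monotone.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{cones}] There are two steps.

\step{1}By \eqref{areabound} and (F2), pass to a subsequence along which, in
$\R^4-Z$, the currents $C_s$ converge to an integer rectifiable cycle $T$ and
their area measures converge to a measure $\mathfrak m$. By \eqref{areabound} no
area concentrates on $Z$, so the convergence holds in $\R^4$. By the lower area
bound in (F1), the support of $\mathfrak m$ in $\R^4-Z$ is the set of limits of
points of $C_s$.

Let $\xi=\p_r\wedge J\p_r$ be the unit tangent bivector of $\mathcal F$. Its inner
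product with the unit tangent bivector $\xi_s$ of $C_s$ is $|dr|^2$, so
$|\xi_s-\xi|^2=2(1-|dr|^2)$. The integral \eqref{defect} is convergent and its
integrand is dilation invariant. Therefore $\int|\xi_s-\xi|^2dA\to0$ over compact
subsets of $\R^4-Z$, and $T=\xi\,\mathfrak m$.

Take a foliation chart $D\times D'$ with plaques $D\times\{y\}$. There $T$ is
$\p_1\wedge\p_2$ times a positive measure, and $\p T=0$ says that $\p_1$ and
$\p_2$ annihilate this measure. Hence $T=\int[D\times\{y\}]\,d\mathfrak m'(y)$
for a measure $\mathfrak m'$ on $D'$. The density of $T$ along $D\times\{y\}$ is
$\mathfrak m'(\{y\})$, and the density of an integer rectifiable current is a
positive integer almost everywhere. So $\mathfrak m'$ is a locally finite sum of
atoms of integer mass, and $T$ is a locally finite sum of closed leaves. The sum
is finite because all leaves meet one compact set.

\step{2}By Lemma \ref{leaves}, the closed leaves fall into countably many classes
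under rotation, and different classes sweep out disjoint sets. Let $\chi$ be
continuous, rotation invariant and compactly supported in $\R^4-Z$. The function
$s\mapsto\int_{C_s}\chi\,dA$ is bounded and continuous for small $s$, so its
limit values as $s\to0$ form an interval. By Step 1 there are only countably many
possible limit values. Hence there is just one. The area measures of all tangent
cones therefore agree on rotation invariant sets, so all tangent cones contain
the same number of leaves from each class.
\end{proof}

We record a consequence of the second sentence of the proposition. Suppose that
one of the functions $z/r$ and $h/r^3$ vanishes on the tangent cones at $\tau$.
Since it is dilation invariant and also vanishes on $Z-\{0\}$, it tends to zero
along $C$ as $r\to0$.

\begin{proof}[Proof of Lemma \ref{leaves}]
We have $R=t\p_t+2f\p_f+3h\p_h$, while $J\p_t=g\p_f$ and $J\p_\phi=g\rho^2\p_h$.
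So $-gJR=2f\p_t-t\nabla f+3z\p_\phi$, and the flow of this field is
\[
\dot t=\rho^2-2z^2,\qquad\dot\rho=-t\rho,\qquad\dot z=2tz,\qquad\dot\phi=3z .
\]
It preserves $r$ and $h$. The leaves are the cones on its orbits in
$\{r=1\}-Z$, and the orbits with $h=0$ give the stated half planes. By the
symmetry $(z,\phi)\mapsto(-z,-\phi)$ it is enough to consider $h=c>0$, where
$t^2=1-z^2-c/z$. For the maximal value $c=2\cdot3^{-3/2}$ the level set is one
orbit, a circle in $\{t=f=0\}$.

For smaller $c$ the level set is a torus. Along an orbit, $\phi$ increases and
$(t,z)$ runs around an oval, with $z$ oscillating between the positive roots
$z_1<z_2$ of $z-z^3=c$. Put $\alpha=(z_2-z_1)/(z_2+z_1)$. Since
$d\phi/dz=3/(2t)$, one circuit of the oval advances $\phi$ by
\[
P=3\int_{z_1}^{z_2}\sqrt{\frac{z}{(z-z_1)(z_2-z)(z+z_1+z_2)}}\;dz
=3\int_0^\pi\sqrt{\frac{1+\alpha\cos\sigma}{3+\alpha\cos\sigma}}\;d\sigma .
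\]
The function $\sqrt{(1+y)/(3+y)}$ is strictly concave. Pairing $\sigma$ with
$\pi-\sigma$ shows that $P$ is strictly decreasing in $\alpha$, and $\alpha$ is
strictly decreasing in $c$. So $P/2\pi$ is rational for only countably many $c$.
For these the orbits are loops. For the others they are dense in the torus.
\end{proof}

\section{The singular points}

From now until the last paragraph of Section 7, assume that $C$ contains no axial
cylinder. Call $\tau\in Z$ \emph{regular} if the tangent cones at $\tau$ lie in
$\{z=0\}$; this includes the case where they are empty. Let $Z_s$ be the set of
all other points of $Z$.

\begin{proposition}\label{finite}
The set $Z_s$ is finite.
\end{proposition}

\begin{proof}
The form $\mu=|h|^{-1}d\phi\wedge dh$ is dilation invariant and non-negative on
$C$. By Proposition \ref{flux}, its integral over
$C\cap\{\ell<\ell_0,\ |h|>e^{-n}\}$ is at most $\z n$. So it suffices to show, for
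every $\tau\in Z_s$ and every small $\delta>0$, that
\begin{equation}\label{quantum}
\liminf_{n\to\infty}\frac1n\int_{C\cap B_\delta(\tau)\cap\{|h|>e^{-n}\}}\mu
\ \ge\ \frac1\z ,
\end{equation}
with $\z$ independent of $\tau$ and $\delta$. Indeed, disjoint balls can then be
placed about only boundedly many points of $Z_s$.

\step{1}Suppose that a tangent cone at $\tau$ contains a leaf with $K=c\ne0$. Then
every tangent cone contains a rotation of it. By Lemma \ref{leaves}, the integral
of $\mu$ over the part of such a leaf in the open set
$O=\{1<|h|<e,\ r^3<e/|c|\}$ is at least $2\pi$. As $\mu\ge0$ on $C_s$, weak
convergence gives $\liminf_{s\to0}\int_{C_s\cap O}\mu\ge2\pi$. Take $s^3=e^{-j}$,
undo the dilation, and sum over the large integers $j\le n$. This proves
\eqref{quantum} with $2\pi$ on the right.

\step{2}Otherwise $h/r^3\to0$ along $C$, and the tangent cones contain one of the
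half planes $\{\rho=0,\ \pm z>0\}$, say the upper one. Put $\lambda=(-f)^{1/2}$
and $\sigma=t/\lambda$, and consider the wedge
\[
W=\{\rho<z,\ |t|<\lambda<\lambda_0\}.
\]
On $W$ we have $z/\sqrt2\le\lambda\le z$, $r\le\sqrt3\,z$, $g\le\sqrt5\,z$ and
$|d\sigma|\le\z/r$. On the face $\rho=z$ we have $h/r^3\ge3^{-3/2}$. So for small
$\lambda_0$, the wedge lies in $B_\delta$ and $C$ misses this face. Also $C\cap W$
is non-empty. By Lemma \ref{cover}, $(t,\lambda)$ makes it a branched covering of
the triangle $|t|<\lambda<\lambda_0$.

Only countably many points of $C$ have $\rho=0$. So there are
$\lambda_1<\lambda_0$ and $n_0$ such that $h\ge e^{-n_0}$ on the compact part of
$C\cap W$ where $\lambda=\lambda_1$ and $|\sigma|\le1/2$. For all but countably
many $\sigma\in[-\frac12,\frac12]$, the segment
$\{t=\sigma\lambda,\ 0<\lambda\le\lambda_1\}$ lifts to a path in $C\cap W$. Along
this path $h$ goes from at least $e^{-n_0}$ to 0. Hence $(\sigma,\log h)$ maps
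\[
W_n=C\cap W\cap\{h>e^{-n}\}
\]
onto a set of area at least $n-n_0$. By the Cauchy--Schwarz inequality,
\[
(n-n_0)^2\le\Bigl(\int_{W_n}|d\sigma\wedge d\log h|\Bigr)^2
\le\int_{W_n}|d\sigma|^2\,dA\cdot\int_{W_n}|d\log h|^2\,dA .
\]
On $W_n$ we have $r>e^{-n/3}$. By \eqref{areabound}, each dyadic annulus
contributes at most $\z$ to the first factor on the right, so that factor is at
most $\z n$. By \eqref{CR}, $|d\log h|^2dA=(g/z)\mu\le\sqrt5\,\mu$. This proves
\eqref{quantum}.
\end{proof}

\section{Regular points}

By definition, $z/r\to0$ along $C$ at a regular point. This says nothing about the
part of $C$ where $\ell\ll|t|$. The next proposition controls that part.

\begin{proposition}\label{flat}
Near a regular point $f>0$ on $C$, and $z/\rho\to0$ along $C$ as the regular point
is approached.
\end{proposition}

\begin{proof}
Let the regular point be 0.

\step{1}Choose $\delta$ so that $|z|\le r/4$ on $C\cap B_{2\delta}$, and consider
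the part of $C$ where $|t|<\delta$ and $\ell<\delta$. At a point of this part with
$f\le0$ we have $\ell^2\le3z^2\le\frac3{16}(t^2+\ell^2)$, so $\ell\le|t|/2$.
Therefore $\pi$ maps the subset where $f<0$ properly into $\{|t|<\delta,\ f<0\}$,
and the image misses $t=0$. By Lemma \ref{cover} this subset is empty. At a point
with $f=0$, the map $\pi$ then fails to be open. So it is constant on a component
of $C_0$, and by (F1), $C$ contains one of the cones of Example \ref{ex:fib}. This
contradicts $\ell\le|t|/2$. Thus $f>0$.

\step{2}Let $K_\tau=h/r^3$, with $r$ measured from $\tau\in Z$. Where $f>0$ we
have $dK_\tau\ne0$, because the critical points with $\rho>0$ form the cones
$\{t=\tau,\ f=0\}$. There the forms $dK_\tau$ and $\vartheta=dK_\tau\circ J$ span
the annihilator of the foliation $\mathcal F$ centered at $\tau$. By the Frobenius
theorem, locally $d\vartheta=dK_\tau\wedge\alpha_1+\vartheta\wedge\alpha_2$ for
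smooth 1--forms $\alpha_i$. On $C_0$ we have $\vartheta=-{*dK_\tau}$. So in a
holomorphic coordinate, the Laplacian of $K_\tau$ is a smooth linear combination
of its first derivatives, and the strong maximum principle applies.

Given $\e>0$, shrink $\delta$ so that $f>0$ and $|z|\le\e r$ on
$C\cap\overline{B_\delta(0)}$, and so that every $\tau$ with $|\tau|\le\delta/2$
is regular. The latter is possible by Proposition \ref{finite}. For such $\tau$,
the function $K_\tau$ tends to 0 along $C$ at every point of $Z$, including $\tau$
itself. As $C_0$ has no compact component, the maximum principle bounds $|K_\tau|$
on $C\cap B_\delta(0)$ by its supremum on $C\cap\p B_\delta(0)$, which is at most
$8\e$. Given a point of $C\cap B_{\delta/2}(0)$, take $\tau$ to be its $t$
coordinate. Then $|z|\rho^2\le8\e\ell^3\le16\e\rho^3$.
\end{proof}

Fix a regular point 0 for the rest of the proof. On $\{f>0\}$ use the coordinates
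$(t,u,\phi,\nu)$, where
\[
u=(2f)^{1/2},\qquad\nu=h/u^3 .
\]
For small $\delta$, let $Q=\{|t|<\delta,\ 0<u<\delta\}$, and restrict attention to
the part of $C\cap\{\ell<2\delta\}$ lying over $Q$. By Proposition \ref{flat} and
Lemma \ref{cover}, its preimage in $C_0$ is a branched covering of $Q$ of some
degree $p\ge0$. Let $\Lambda\subset Q$ be the set over which $C$ has fewer than
$p$ points. It is the image of the branch points and the non-injective points, so
it is closed and discrete in $Q$.

Locally over $Q-\Lambda$, the subvariety consists of $p$ disjoint smooth graphs
$(\phi_j,\nu_j)$, called \emph{sheets}. By \eqref{CR}, each sheet satisfies
$h_u=u\rho^2\phi_t$ and $h_t=-u^{-1}g^2\rho^2\phi_u$. That is,
\begin{equation}\label{system}
\nu_u+3\nu/u=a\,\phi_t,\qquad\nu_t=-b\,\phi_u ,
\end{equation}
where $a=\rho^2/u^2$ and $b=g^2\rho^2/u^4$. In terms of $y=z/u$,
\[
\nu=y(1+2y^2),\qquad a=1+2y^2,\qquad b=(1+2y^2)(1+6y^2).
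\]
So $a$ and $b$ are analytic functions of $\nu^2$ which are at least 1 and equal 1
at $\nu=0$.

From here on, gradients and integrals on $Q$ refer to the Euclidean metric
$dt^2+du^2$. Define functions on $Q-\Lambda$ by
\[
\kappa=\max_j|\nu_j|,\qquad m=\Bigl(\sum_j|\nabla\phi_j|^2\Bigr)^{1/2},\qquad
M=m+\kappa/u .
\]
Proposition \ref{flat}, applied at each point of $[-\delta,\delta]$, shows that
$\kappa\to0$ uniformly as $u\to0$. It also makes $\sup\kappa$ as small as we
please when $\delta$ is small. By \eqref{system},
$|\nabla\phi_j|+|\nabla\nu_j|\le\z M$.

\begin{proposition}\label{integrals}
The integral $I(s)=\int_{Q\cap\{u^3<s\}}u^3m^2$ is finite, and is $o(s)$ as
$s\to0$. The function $M+uM^2$ is integrable over $Q$.
\end{proposition}

\begin{proof}
On a sheet, $d\phi\wedge dh=u^3(a\phi_t^2+b\phi_u^2)\,dt\wedge du$. Where $u^3<s$
we have $|h|\le\kappa s=o(s)$. So the first claim follows from Proposition
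\ref{flux}. Along a vertical line that misses $\Lambda$, integrate
$h_u=u^3a\phi_t$ from $u=0$. As $a\le2$, the Cauchy--Schwarz inequality gives
\[
\kappa(t,s)^2\le s^{-2}\int_0^su^3m^2\,du,\qquad\text{and so}\qquad
\int\kappa(t,s)^2\,dt\le s^{-2}I(s^3)\le\z s .
\]
Hence the integral of $M^2$ over the strip $s/2<u<s$ is at most $\z$. That of
$M+uM^2$ is then at most $\z s^{1/2}$, and these bounds can be summed dyadically.
\end{proof}

\section{The sheets are disjoint}

\begin{proposition}\label{disjoint}
The set $\Lambda$ does not accumulate at the origin.
\end{proposition}

Points of $\Lambda$ give zeros of the difference $\Delta$ of two sheets. If
$\Delta$ were holomorphic with real boundary values, its zeros could be counted by
perturbing them to solutions of $\Delta=i\e$. These cannot escape to the boundary,
so their number is a degree. We make the same count, with a perturbation in the
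direction of $h$.

\subsection{The difference of two sheets}

We may assume that $p\ge2$. The ordered pairs of distinct points of $C$ lying over
a common point of $Q-\Lambda$ form a covering of $Q-\Lambda$ of degree $p(p-1)$.
Fill in its punctures to get a branched covering $\widetilde Q\to Q$, and pull
back the complex structure of $w=t+iu$. Put
\[
\Delta=U+iV,\qquad U=\phi_1-\phi_2\in\R/2\pi\mathbb Z,\qquad V=\nu_1-\nu_2 ,
\]
where the subscripts refer to the two points of the pair. Since $C\to Q$ is proper
with finite fibers, $\Delta$ extends continuously to $\widetilde Q$. Its zeros lie
over $\Lambda$. There is at least one zero over each point of $\Lambda$, since
there two of the $p$ points in nearby fibers come together. When $U$ is treated as
a real number, we use its value in $(-\pi,\pi]$.

By \eqref{system},
$(\p_t+i\p_u)(\phi+i\nu)=3\nu/u+(1-a)\phi_t+i(1-b)\phi_u$ on each sheet. Subtract
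these equations for two sheets. The quantities $a-1$ and $b-1$ are $O(\kappa^2)$,
and their differences between the sheets are $O(\kappa|V|)$. So for small $\delta$
we have $\kappa\le1/20$ and
\begin{equation}\label{diff}
(\p_t+i\p_u)\Delta=3V/u+E,\qquad|E|\le\kappa|\nabla U|+m|V| .
\end{equation}

Where $0<|\Delta|<1$, write $\log\Delta=L+i\Theta$ and
\[
D=|\nabla\Delta|/|\Delta|,\qquad\mathcal J=L_t\Theta_u-L_u\Theta_t,\qquad
q=(\p_t+i\p_u)\log\Delta .
\]
Dividing \eqref{diff} by $\Delta$ gives
$|q-3u^{-1}e^{-i\Theta}\sin\Theta|\le\kappa D+m$. Taking imaginary parts,
\begin{equation}\label{sign}
-(\Theta_t+L_u)\ge3u^{-1}\sin^2\Theta-\kappa D-m .
\end{equation}
Also $|q|^2\le10u^{-2}\sin^2\Theta+10(\kappa D+m)^2$. Since
$2\mathcal J=D^2-|q|^2$ and $|q|^2\le2D^2$, we have
$\mathcal J\ge\frac1{10}D^2-\frac3{10}|q|^2$. Hence
\begin{equation}\label{jac}
\mathcal J\ge\tfrac1{20}D^2-3u^{-2}\sin^2\Theta-6m^2 .
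\end{equation}

The count rests on two lemmas, which are proved in subsection 6.c.

\begin{lemma}\label{positive}
Every zero of $\Delta$ has positive local degree.
\end{lemma}

\begin{lemma}\label{ends}
For almost every $t$, the segment $\{t\}\times(0,\delta)$ misses $\Lambda$, and
along each of its lifts to $\widetilde Q$ the function $U$ has a non-zero limit as
$u\to0$.
\end{lemma}

\subsection{Counting the zeros}

\begin{proof}[Proof of Proposition \ref{disjoint}]
Let $H=u^3V=h_1-h_2$, and consider the map $\Phi=(U,H)$ from $\widetilde Q$ to
$(\R/2\pi\mathbb Z)\times\R$. It has the same zeros as $\Delta$, with the same
local degrees.

\step{1}We first show that $\Phi$ nearly preserves orientation where $H$ is small.
Equation \eqref{diff} says that $u^{-3}(H_u-iH_t)=U_t+iU_u-E$. Therefore
\[
\det\nabla\Phi\ge u^3\bigl(|\nabla U|^2-|E||\nabla U|\bigr)
\ge u^3\bigl(\tfrac12|\nabla U|^2-m|V||\nabla U|\bigr)\ge-u^3m^2V^2 .
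\]
Where $0<H<\e$ we have $|V|\le\min(1,\e/u^3)$. So the negative part of the
Jacobian satisfies
\begin{equation}\label{negative}
\int_{\{0<H<\e\}}(\det\nabla\Phi)_-
\le p^2\int_Qu^3m^2\min(1,\e/u^3)^2
=2p^2\e\int_1^\infty\frac{I(\e x)}{\e x}\,\frac{dx}{x^2}=o(\e),
\end{equation}
by Fubini's theorem, Proposition \ref{integrals} and dominated convergence.

\step{2}Choose $t_-<0<t_+$ as in Lemma \ref{ends}, and choose $u_0<\delta$ so that
the line $u=u_0$ misses $\Lambda$. Let $S$ be the part of $\widetilde Q$ over the
rectangle $(t_-,t_+)\times(0,u_0)$. Over the top and the two vertical sides of the
rectangle, $\Phi$ avoids some square $\{|U|,|H|<c\}$. Toward the bottom side, $H$
tends uniformly to 0. Hence $\Phi|_S$ is proper over the half square
$\{|U|<c,\ 0<H<c\}$, and it has a degree $d\in\mathbb Z$ there.

Suppose that $S$ contains $k>d$ zeros of $\Phi$, and surround them by small
disjoint disks. By Lemma \ref{positive} there is $c'\in(0,c)$ such that the
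degrees of $\Phi$ on these disks add up to at least $k$ over every point of
$\{|U|,|H|<c'\}$. The total degree over the upper half of this square is only $d$.
So almost every point of the upper half has a preimage at which
$\det\nabla\Phi<0$. By the area formula, the left side of \eqref{negative} is then
at least $2c'\e$ for all $\e<c'$. This is a contradiction. Thus the rectangle
contains at most $d$ points of $\Lambda$.
\end{proof}

\subsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma \ref{positive}]
Near $w_0\in\Lambda$, the local form \eqref{local} gives
$m\le\z|w-w_0|^{-1+1/p}$. So $M$ is locally in $L^{2+\e}$ for some $\e>0$, and
$\Delta\in W^{1,2}_{\rm loc}(\widetilde Q)$. Multiplying \eqref{jac} by
$20|\Delta|^2$ gives
\[
|\nabla\Delta|^2\le20\det\nabla\Delta+(60u^{-2}+120m^2)|\Delta|^2 .
\]
In a holomorphic coordinate $v$ on $\widetilde Q$, the last coefficient acquires
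the bounded factor $|dw/dv|^2$ and remains in $L^{1+\e/2}$. Now apply (F3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{ends}]
By Proposition \ref{integrals}, for almost every $t$ the segment misses $\Lambda$
and $M$ is integrable along it. Then $\Delta$ has a limit along each lift, and the
limit of $V$ is 0. Let $\mathcal N$ be the set of these $t$ for which some limit
of $\Delta$ is zero. We show that $\mathcal N$ is a null set by bounding a
truncation of $\log\log|\Delta|^{-1}$ in $L^1$ on the boundary.

\step{1}For $n\ge3$ define
\[
F(L)=\begin{cases}\min\bigl(ne^L,\,|L|^{-1},\,|L|\bigr)&L<0,\\ 0&L\ge0,\end{cases}
\qquad\qquad G(L)=\int_L^\infty F .
\]
For $L<-1$ we have $F^2\le F'\le F\le1$. The number $G_n=G(-\infty)$ is finite,
and $G_n\to\infty$ as $n\to\infty$. Fix $u_0<\delta$ so that the line $u=u_0$
misses $\Lambda$, and fix a smooth function $\chi(t)$ with values in $[0,1]$ and
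compact support in $(-\delta,\delta)$. For $0<s<u_0$ put
\[
\beta(u)=\bigl(1-\sqrt{s/u}\,\bigr)_+,\qquad\text{so that}\qquad
(u\beta^2)'=\beta .
\]
Consider the 1--form
\[
\gamma=\chi^2\bigl(u\beta^2F(L)\,d\Theta-\beta\,G(L)\,dt\bigr),
\]
extended by zero where $|\Delta|\ge1$. It is locally Lipschitz over $Q-\Lambda$.
We have $d\gamma=(\chi^2\beta'G+\mathcal R)\,dt\wedge du$, where
\[
\mathcal R=\chi^2u\beta^2F'\mathcal J-\chi^2\beta F\,(\Theta_t+L_u)
+2\chi\chi'u\beta^2F\,\Theta_u .
\]
We claim that, with $\z$ independent of $n$ and $s$,
\begin{equation}\label{remainder}
\mathcal R\ge-\z(1+M+uM^2).
\end{equation}
Where $L\ge-1$ this holds because $F$ and $|F'|$ are at most 1 and $D\le\z M$.
Where $L<-1$, insert \eqref{sign} and \eqref{jac}. The terms containing
$\sin^2\Theta$ are the only ones too singular to integrate, and their sum has a
sign:
\[
3\chi^2u^{-1}\sin^2\Theta\,(\beta F-\beta^2F')\ge0 .
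\]
Put $Y=\chi\beta\sqrt u\,FD$. Using $F^2\le F'\le1$ and $\kappa\le uM$, we find
that the other terms add up to at least
\[
\tfrac1{20}Y^2-\sqrt u\,(M+2|\chi'|)\,Y-6uM^2-M .
\]
Minimizing over $Y$ proves \eqref{remainder}.

\step{2}Apply Stokes' theorem on the part of $\widetilde Q$ where $u<u_0$. The
support of $\gamma$ in this region lies over a compact subset of $Q$, which
contains finitely many points of $\Lambda$. These contribute nothing. Indeed,
$F\le n|\Delta|$ gives $|\gamma|\le n|\nabla\Delta|+G_n$, so $\gamma$ is square
integrable; and a point can be cut out by functions whose gradients are bounded in
$L^2$ and have shrinking supports. The boundary term at $u=u_0$ is bounded
independently of $n$ and $s$, because there $\Delta$ is smooth and non-zero. By
\eqref{remainder} and Proposition \ref{integrals},
\[
\int_{\widetilde Q\cap\{u<u_0\}}\chi^2\beta'G\le\z ,
\]
with $\z$ independent of $n$ and $s$. As $s\to0$, the positive measure
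$\beta'\,du$ on $(0,u_0)$ concentrates at $u=0$ and its mass tends to 1. Since
$G\ge0$, Fatou's lemma gives $G_n\int_{\mathcal N}\chi^2\,dt\le\z$. Let
$n\to\infty$. As $\chi$ was arbitrary, $\mathcal N$ has measure zero.
\end{proof}

\section{Each sheet is analytic}

By Proposition \ref{disjoint} we may shrink $\delta$ so that $\Lambda$ is empty.
As $Q$ is simply connected, $C$ then consists of $p$ disjoint smooth graphs over
$Q$. Let $(\phi,\nu)$ be one of them.

\begin{proposition}\label{analytic}
The functions $\phi$ and $\psi=\nu/u$ extend to a neighborhood of the origin in
the $(t,u)$ plane as real analytic functions which are even in $u$.
\end{proposition}

\begin{proof}
Eliminating $\phi$ from \eqref{system} gives
\begin{equation}\label{div}
\bigl(a^{-1}(\nu_u+3\nu/u)\bigr)_u+(b^{-1}\nu_t)_t=0 .
\end{equation}
After multiplication by $a$, this takes the form
\begin{equation}\label{scalar}
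\nu_{tt}+\nu_{uu}+\frac{3\nu_u}u-\frac{3\nu}{u^2}
=a_1\nu^2\nu_{tt}+a_2\nu\nu_t^2+a_3\nu\nu_u\Bigl(\nu_u+\frac{3\nu}u\Bigr),
\end{equation}
where the $a_i$ are analytic functions of $\nu^2$.

\step{1}Take a point $(t,u)$ with $|t|,u<\delta/2$, and dilate the disk of radius
$u/2$ about it to unit size. There \eqref{div} is a linear, uniformly elliptic
equation for $\nu$ in divergence form, with bounded coefficients that are smooth
functions of $\nu$ and of position. The interior $C^\alpha$, $C^{1,\alpha}$ and
$C^{2,\alpha}$ estimates \cite[Theorems 8.24, 8.32 and 6.2]{GT}, applied in turn,
give
\begin{equation}\label{interior}
u|\nabla\nu|+u^2|\nabla^2\nu|\le\z\sup|\nu|
\end{equation}
at the center, where the supremum is over the disk.

\step{2}Regard \eqref{scalar} as a linear equation $\mathcal L\nu=0$, where
\[
\mathcal L=(1-c_1)\p_t^2+\p_u^2-c_2u^{-1}\p_t+(3-c_3)u^{-1}\p_u-3u^{-2}
\]
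with $c_1=a_1\nu^2$, $c_2=a_2u\nu\nu_t$ and $c_3=a_3\nu(u\nu_u+3\nu)$. By
\eqref{interior}, the $c_i$ tend uniformly to 0 with $u$. For $|t_1|\le\delta/4$,
the function $\Psi=u^{3/4}+(t-t_1)^2$ satisfies
\[
\mathcal L\Psi\le-\bigl(\tfrac{15}{16}+\tfrac34c_3\bigr)u^{-5/4}+2(1-c_1)+c_2^2<0
\]
on the rectangle $\{|t-t_1|<u_1,\ 0<u<u_1\}$, for some $u_1<\delta/4$ independent
of $t_1$. On the top and the vertical sides, $|\nu|\le1\le u_1^{-2}\Psi$. At the
bottom, $\nu\to0$. The zeroth order coefficient of $\mathcal L$ is negative, so
$\pm\nu-u_1^{-2}\Psi$ has no positive interior maximum. Setting $t=t_1$ gives
\begin{equation}\label{decay}
|\nu|\le\z u^{3/4}.
\end{equation}

\step{3}View $\psi=\nu/u$ as a function of $(t,x)\in\R\times\R^6$ by putting
$u=|x|$. The left side of \eqref{scalar} is $u(\psi_{tt}+\psi_{uu}+5\psi_u/u)$,
which is $u$ times the Laplacian of $\psi$ on $\R^7$. So for $x\ne0$,
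\begin{equation}\label{seven}
\psi_{tt}+\sum_{j=1}^6\psi_{x_jx_j}
=|x|^2\bigl(a_1\psi^2\psi_{tt}+a_2\psi\psi_t^2\bigr)
+a_3\psi\,(\psi+x\cdot\nabla_x\psi)(4\psi+x\cdot\nabla_x\psi),
\end{equation}
with the $a_i$ evaluated at $|x|^2\psi^2$. This equation is real analytic and has
no singularity at $x=0$.

By \eqref{interior} and \eqref{decay}, $\psi=O(|x|^{-1/4})$ and the right side of
\eqref{seven} is $O(|x|^{-3/4})$. Cutting off a test function at $|x|=\e$ produces
an error $O(\e^{6-2-1/4})$, so \eqref{seven} holds across $x=0$ in the sense of
distributions. Its right side lies in $L^{15/2}$, and $15/2>7$. Hence
$\psi\in W^{2,15/2}_{\rm loc}\subset C^{1,\alpha}_{\rm loc}$. Move the
$\psi_{tt}$ term to the left. Near the origin the result is a linear elliptic
equation with H\"older coefficients and right side, so $\psi\in C^{2,\alpha}$
\cite[Theorem 9.19]{GT}. By (F4), $\psi$ is real analytic. Restricting to
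$x=(u,0,\dots,0)$ gives the claim for $\psi$. Finally, \eqref{system} reads
\begin{equation}\label{dphi}
d\phi=a^{-1}(4\psi+u\psi_u)\,dt-b^{-1}u\psi_t\,du .
\end{equation}
The right side is analytic, closed and invariant under $u\mapsto-u$. This gives
the claim for $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions (1) and (2) were proved in Sections 2 and 3, and $Z_s$ is finite by
Proposition \ref{finite}. Consider a sheet at a regular point $\tau$. The function
$\rho=u\sqrt a$ is analytic and odd in $u$, with $\rho_u=1$ at $u=0$. So
$(t,\rho)$ are analytic coordinates, and $\phi$ and $z=u^2\psi/a$ are even in
$\rho$. By \eqref{dphi}, the function $\phi_0(t)=\phi(t,0)$ satisfies
$\phi_0'=4\psi(t,0)$. This proves \eqref{expansion}.

The map $(t,\rho)\mapsto(t,\rho\cos\phi,\rho\sin\phi,z)$ is an analytic embedding
up to and including the edge $\rho=0$, and it sends exactly this edge into $Z$. On
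the sheet, $t$ and $\ell=\rho(1+z^2/\rho^2)^{1/2}$ are again analytic coordinates,
with the same orientation. In them, $\overline{B_\e(\tau)}$ cuts out the round
half disk $\{(t-\tau)^2+\ell^2\le\e^2,\ \ell\ge0\}$. It also follows that the
number $p$ of sheets is the degree of the proper map
$(t,\ell)\colon C_0\to S^1\times(0,1)$. So $p$ does not depend on $\tau$, and
assertion (3) holds with $N=p$.

Now allow $C$ to contain axial cylinders. Delete the corresponding components of
$C_0$ and apply the above to what is left. Near a regular point the remainder lies
in $\{f>0\}$, so it is disjoint from the axial cylinders. Each axial cylinder
therefore adds one half disk of the first kind, and adds 1 to $N$.
\end{proof}

\end{document}
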